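# Regular interior solutions and maximum compactness for toroidal black holes in (d+1)-dimensional space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the exterior of an anti-de Sitter black hole with a toroidal horizon can be filled with a smooth static body. For matter whose stress tensor has non-positive trace, we find a radius $R_*$, fixed by the mass, such that an interior of radius $R$ exists if and only if $R>R_*$. The bound holds for all $d\ge3$ if the interior keeps the symmetry of the torus. For $3\le d\le7$ it holds without any interior symmetry, under a topological condition which in four dimensions is just orientability. Sharpness is shown by constructing smooth interiors that obey the weak and strong energy conditions, and in four dimensions also the dominant one. Finally, the bound and the interiors are extended to charged black holes.

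## I. INTRODUCTION

A negative cosmological constant allows black holes whose horizons are flat tori [1,2]. They are higher-dimensional relatives of the BTZ black hole [3] and are standard backgrounds in the AdS/CFT correspondence. As with any black hole metric, one may ask whether the exterior can be the field of a star, and how compact that star can be.

For spheres the answer is classical. Buchdahl [4] found $2M/R\le8/9$ for perfect fluids with non-increasing density. Andréasson [5] proved the same sharp bound for anisotropic matter with $p_r\ge0$ and non-positive trace, $p_r+2p_t\le\rho$; see also [6]. Fluid stars with a BTZ exterior were studied in [7].

Less is known for tori. Sharifian, Mirza and Mirzaiyan [8] proposed anisotropic interiors for uncharged and charged toroidal black holes in $d+1$ dimensions. As we show below, these have a curvature singularity at the centre when $d\ge3$. In four dimensions, Žofka and Bičák [9] obtained thin-shell sources, including a shell of photons around a regular vacuum core. The regular black strings of [10,11] alter the metric at all radii. We know of no earlier sharp compactness bound for a toroidal exterior.

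Our approach draws on work on the Horowitz–Myers positive energy conjecture [12]. The conjecture was verified for multiply warped metrics in [13]. Brendle and Hung [14] proved it in dimensions up to seven by means of a systolic inequality, which Wang [15] used to bound the total mean curvature of fill-ins of tori. We observe that the trace condition on a static star is exactly the curvature hypothesis of [14], with the dimension parameter raised by one. We then derive the optimal bound at finite radius and show that physical matter reaches it.

The main result is as follows. Let $l$ be the AdS radius, $r_h$ the horizon radius of the uncharged exterior, and $2\pi R$ the length of the circles on the surface of the star. Put $C=(r_h/R)^d$. A smooth static interior with $T^\mu{}_\mu\le0$ exists **if and only if**

$$
\frac{C^2}{1-C}<\frac{(1-y^2)\left[(d+1)^2-(d-1)^2y^2\right]}{d^2y^2},
\qquad\text{where}\quad
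\frac Rl=\frac{2y}{(d+1)(1-y^2)^{1/(d+1)}},\quad 0<y<1 .
\tag{1}
$$

The two classes of interiors covered by this statement are defined in Section II. In four dimensions they include every compact orientable interior, with no symmetry, equation of state or sign of the pressures assumed.

In Section II we set up the field equations and explain why the ansatz of [8] cannot be regular. Section III gives exact cores and a way of joining solutions smoothly. The bound is proved in Section IV. Interiors are constructed in Section V for the uncharged case and in Section VI for the charged case. Section VII contains our conclusions.

## II. STATIC SPACE-TIMES WITH TOROIDAL EXTERIORS IN (d+1) DIMENSIONS

We take $d\ge3$ and set $l=1$, so that $\Lambda=-d(d-1)/2$. The field equations are $G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa T_{\mu\nu}$, with $\kappa=\pi$ in the units of [8]. The exterior metric is

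$$
-f\,dt^2+\frac{dr^2}{f}+r^2\sum_{i=1}^{d-1}d\phi_i^2,\qquad f=r^2-\frac{r_h^d}{r^{d-2}},
\tag{2}
$$

where each $\phi_i$ has period $2\pi$. The mass is $M=(d-1)(2\pi)^{d-2}r_h^d$.

By a *star of radius* $R>r_h$ we mean a smooth static space-time $-N^2dt^2+g$, with $N>0$, that equals (2) for $r\ge R$. The rest of a time slice is a compact connected manifold $\Sigma$ bounded by the torus $r=R$. We consider two classes.

* **Class A.** $\Sigma=D^2\times\mathbb T^{d-2}$, and the translations of the $\phi_i$ extend to the standard torus action on $\Sigma$, preserving $N$ and $g$. Any $d\ge3$ is allowed.
* **Class B.** $3\le d\le7$, $\Sigma$ is orientable, and the restriction map $H^1(\Sigma;\mathbb Z)\to H^1(\partial\Sigma;\mathbb Z)$ has rank at least $d-2$. No symmetry is assumed.

The rank condition holds for $D^2\times\mathbb T^{d-2}$. For $d=3$ it holds for every orientable $\Sigma$, since by duality the rank is half the first Betti number of the boundary.

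Let $T=T^\mu{}_\mu$. The space-time Ricci scalar $\mathcal R$ satisfies

$$
\mathcal R=R_g-\frac{2\Delta_gN}{N}=-d(d+1)-\frac{2\kappa}{d-1}\,T .
\tag{3}
$$

Thus the *trace condition* $T\le0$ is equivalent to $\mathcal R\ge-d(d+1)$. It holds for any gas of massive or massless particles, for fluids with $p\le\rho/d$, and for the four-dimensional Maxwell field.

For explicit solutions we use the line element

$$
-N(s)^2dt^2+ds^2+a(s)^2d\phi_1^2+b(s)^2\sum_{i=2}^{d-1}d\phi_i^2 .
\tag{4}
$$

A prime denotes $d/ds$. Define the rates $H_0=N'/N$, $H_1=a'/a$ and $H_2=\dots=H_{d-1}=b'/b$. Their sum $\theta=\sum_{i=0}^{d-1}H_i$ is the mean curvature of the hypersurfaces of constant $s$. With $p_0=-\rho$, the field equations are

$$
\kappa p_r=\tfrac12\Big(\theta^2-\sum_jH_j^2\Big)-\tfrac12d(d-1),
\tag{5}
$$

$$
\kappa p_i=(\theta-H_i)'+\tfrac12\Big((\theta-H_i)^2+\sum_{j\ne i}H_j^2\Big)-\tfrac12d(d-1).
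\tag{6}
$$

If $d-1$ of the rates are equal and the remaining one exceeds them by $\gamma$, Eq. (5) becomes

$$
\theta^2-d^2=\gamma^2+\frac{2d}{d-1}\,\kappa p_r .
\tag{7}
$$

The energy conditions are finite lists of linear inequalities. Letting $p$ run over the $d$ principal pressures, they are:

* weak (WEC): $\rho\ge0$ and $\rho+p\ge0$;
* strong (SEC): $\rho+p\ge0$ and $(d-2)\rho+\sum p\ge0$;
* dominant (DEC): $\rho\pm p\ge0$.

For the exterior (2), with $v=\sqrt{1-(r_h/r)^d}$, we have

$$
H_1=H_2=v,\qquad \alpha\equiv H_0-H_1=\frac{d(1-v^2)}{2v},\qquad \theta=\frac d2\Big(v+\frac1v\Big).
\tag{8}
$$

Apart from explicit formulas, our bound and its sharpness use only the following properties of the exterior.

* **(E1)** It satisfies $T\le0$, $p_r\le0$, the WEC, the SEC and the DEC.
* **(E2)** $\alpha>0$ for $r>r_h$.
* **(E3)** $\theta\to+\infty$ as $r\to r_h$, and $\alpha=O(r^{-d}\ln r)$ as $r\to\infty$.

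The interiors of [8] have $a=b=r$, so that all circles shrink together. A plane tangent to the torus then has sectional curvature $-(r'/r)^2$. If this stays bounded, $r$ cannot reach zero in a finite distance, so no metric of this form has a regular centre. For the choice $g_{rr}=r^{d-2}e^{Ar^d}$ made in [8], the curvature is $-r^{-d}e^{-Ar^d}$. The Kretschmann scalar, which is a sum of squares of such curvatures, therefore diverges at $r=0$.

We let only one circle shrink, with $a(0)=0$ and $a'(0)=1$. Equation (6) gives $[W(H_2-H_1)]'=\kappa W(p_1-p_2)$, where $W=Nab^{d-2}$. Integrating from the axis to the surface,

$$
\kappa\int W\,(p_1-p_2)\,ds=N(0)\,b(0)^{d-2}>0 .
\tag{9}
$$

Hence a regular star of the form (4) must have unequal tangential pressures.

## III. EXACT CORES AND SMOOTH JUNCTIONS

For a constant $k\ge d$, consider

$$
N=b=\cosh^{2/k}\frac{ks}{2},\qquad a=a_k(s)=\frac{2y}{k(1-y^2)^{1/k}},\qquad y=\tanh\frac{ks}2 .
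\tag{10}
$$

The functions $N$ and $b$ are even, while $a$ is odd with $a'(0)=1$. The metric is therefore smooth on the axis. The function $a_k$ increases from $0$ to $\infty$, and the rates are

$$
H_0=H_2=y,\qquad H_1=y+w,\qquad w=\frac{k(1-y^2)}{2y}.
\tag{11}
$$

We have $y'=yw$ and $w'=-w(ky+w)$. Equations (5) and (6) then give

$$
\begin{aligned}
\kappa\rho=-\kappa p_2&=\tfrac12(k-d)(k-d+1)(1-y^2),\\
\kappa p_r=\kappa p_1&=\tfrac12(d-1)(k-d)(1-y^2),\\
\kappa T&=\tfrac12(d-1)(k-d)(d+1-k)(1-y^2).
\end{aligned}
\tag{12}
$$

All these cores obey the WEC and the SEC. The trace condition holds for $k\ge d+1$, and the DEC holds for $k\ge2d-2$. Table I lists the three cores that we use. For $d=3$ the last two coincide and give the supersymmetric soliton of Anabalón and Ross [17]. A magnetic core enclosed by a thin shell was also considered in [18].

**Table I.** Special cores.

| $k$ | Matter | Geometry |
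|---|---|---|
| $d$ | vacuum | AdS soliton [12] |
| $d+1$ | traceless, $p_r=p_1=\frac{d-1}{2}\rho$ | time slice of the AdS soliton of one dimension higher, with one circle read as time |
| $2d-2$ | magnetic field, $p_r=p_1=\rho$ | AdS–Melvin solution [16] with zero mass parameter |

Let $\Theta_k(a)=dy+w$ be the mean curvature of the core, regarded as a function of $a$. For $k>d$,

$$
\Theta_k(a)^2-d^2\sim d(k-d)\Big(\frac{2}{ka}\Big)^k\qquad(a\to\infty).
\tag{13}
$$

By (7) and (E1), the exterior has $\theta^2-d^2\le\alpha^2$. So for $d<k<2d$, (E3) shows that $\theta(r)-\Theta_k(r)$ is positive near $r_h$ and negative for large $r$. We denote its largest zero by $R_k$.

Next we join two solutions of the form (4). Let $H^-(x)$ and $H^+(x)$ be the inner and outer rates, where $x$ is the proper distance from the surfaces to be joined. Let $[\,\cdot\,]$ denote the outer minus the inner value at $x=0$. A thin shell would have surface density and pressures [19]

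$$
\kappa\sigma=-[\theta-H_0],\qquad \kappa P_i=[\theta-H_i],\qquad
\kappa\big(-\sigma+P_1+(d-2)P_2\big)=(d-1)[\theta].
\tag{14}
$$

We replace the shell by a smooth layer $|x|<\epsilon$, in which

$$
H=(1-\chi)H^-+\chi H^+,\qquad \chi=\frac1{1+e^{-\psi}},\qquad \psi=\tan\frac{\pi x}{2\epsilon}.
\tag{15}
$$

The function $\chi$ extends smoothly by $0$ and $1$. It satisfies $\chi'=\chi(1-\chi)\psi'$, with $\psi'\ge\pi/(2\epsilon)$.

Write $\tau=(\rho,p_r,p_1,p_2)$. Equations (5) and (6) have the form $\kappa\tau=\mathcal L(H')+\mathcal Q(H)+\text{const}$, where $\mathcal L$ is linear and $\mathcal Q$ is a vector of quadratic forms. With $D=H^+-H^-$, substitution of (15) gives exactly

$$
\tau=(1-\chi)\tau^-+\chi\tau^++\tau^{\rm lay},\qquad
\kappa\tau^{\rm lay}=\chi(1-\chi)\big(\psi'\mathcal L(D)-\mathcal Q(D)\big).
\tag{16}
$$

At $x=0$ we have $\mathcal L(D)=\kappa(\sigma,0,P_1,P_2)$. Since $\mathcal Q(D)$ is bounded and $\psi'\ge\pi/(2\epsilon)$, we obtain the following property.

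*Any homogeneous linear inequality that $(\sigma,0,P_1,P_2)$ satisfies strictly is satisfied by $\tau^{\rm lay}$ for all small $\epsilon$. If $\tau^\pm$ also satisfy it, then so does $\tau$.*

The smallness of $\epsilon$ is uniform when the joined surfaces vary over a compact set on which the inequality stays strict.

The metric is recovered by integrating (15) from one side. On the other side, $N$, $a$ and $b$ are constant multiples of those of the second solution. The multiple for $a$ is the ratio of the two values of $a$ at $x=0$, times $1+O(\epsilon)$.

## IV. THE BOUND ON THE RADIUS

In this section $y$ and $w$ refer to the traceless core $k=d+1$. We write $\Theta=\Theta_{d+1}$ and $R_*=R_{d+1}$. From (10) and (11),

$$
\Theta=\frac{d+1}{2y}+\frac{(d-1)y}{2},\qquad
a\frac{d\Theta}{da}=-w,\qquad
(d+1)\Theta^2-2w\Theta-(d-1)w^2=d^2(d+1).
\tag{17}
$$

In particular, $\Theta$ is decreasing, $\Theta>w$, and $\Theta=1/a+O(a)$ for small $a$. We first prove that every star of class A or B with $T\le0$ satisfies

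$$
\theta(R)\le\Theta(R).
\tag{18}
$$

The proof uses only $\mathcal R\ge-d(d+1)$ and the form of the metric (2), with an arbitrary $f>0$.

**Interiors of class A.** Here (18) is a finite-radius counterpart of the result of [13]. It can also be extracted from the two-dimensional estimates in Section 2 of [14]. We give a direct derivation, since we need its differential form.

Let $s$ be the distance from the axis. The metric is $-N^2dt^2+ds^2+h_s$, where $h_s$ is a flat metric on the torus, not necessarily diagonal. Let $K$ be the second fundamental form of the hypersurfaces of constant $s$, including the time direction, and let $\theta=\operatorname{tr}K$. Then $\mathcal R=-2\theta'-\theta^2-|K|^2$.

Let $\xi$ be the Killing field of period $2\pi$ that vanishes on the axis. Put

$$
a=|\xi|,\qquad u=\frac{a'}{a},\qquad \beta=u-\frac{\theta-u}{d-1}.
$$

Since $u$ is a diagonal entry of $K$ in an orthonormal frame, the Cauchy–Schwarz inequality gives

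$$
|K|^2\ge u^2+\frac{(\theta-u)^2}{d-1}=\frac{\theta^2+(d-1)\beta^2}{d}.
$$

The trace condition therefore implies

$$
2d\,\theta'\le d^2(d+1)-(d+1)\theta^2-(d-1)\beta^2 .
\tag{19}
$$

Define $\delta=\theta-\Theta(a)$. By (17), $\delta'=\theta'+wu$, where $u=(\theta+(d-1)\beta)/d$. Inserting (19) and the last identity in (17), we find

$$
2d\,\delta'\le-\delta\,\big((d+1)(\theta+\Theta)-2w\big)-(d-1)(\beta-w)^2 .
\tag{20}
$$

Near a smooth axis, $a=s+O(s^3)$ and $\theta=1/s+O(s)$, so $\delta\to0$. Wherever $\delta>0$ we have $\theta>\Theta>w$, and (20) gives $\delta'<0$. Hence $\delta$ never becomes positive.

On the surface, $\xi$ is a nonzero integer combination of the $\partial_{\phi_i}$, so $a\ge R$. Thus $\theta(R)\le\Theta(a)\le\Theta(R)$, which is (18).

Inequality (20) also applies to the exterior itself, with $\xi=\partial_{\phi_1}$ and $a=r$. There $\beta=-\alpha/(d-1)<0<w$. Consequently $\theta(r)-\Theta(r)$ has a strictly negative derivative at each of its zeros. So $R_*$ is its only zero, and (18) is equivalent to $R\ge R_*$.

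**Interiors of class B.** We use Theorem 1.2 of Brendle and Hung [14], with their dimension equal to $d$, their parameter equal to $d+1$, and their weight equal to $\ln N$. It then reads as follows.

> Let $3\le d\le7$, and let $(\Sigma,g)$ be a compact, connected, orientable $d$-manifold with non-empty boundary. Let $\vartheta_0:\partial\Sigma\to S^1$ and $(\vartheta_1,\dots,\vartheta_{d-2}):\Sigma\to\mathbb T^{d-2}$ be smooth maps such that $(\vartheta_0,\dots,\vartheta_{d-2}):\partial\Sigma\to\mathbb T^{d-1}$ has nonzero degree. Let $N>0$ be smooth, with $R_g-2\Delta_gN/N\ge-d(d+1)$. Then
> $$2L^{d+1}\inf_{\partial\Sigma}(\theta-d)<\Big(\frac{4\pi}{d+1}\Big)^{d+1}.\tag{21}$$
> Here $\theta$ is the mean curvature of $\partial\Sigma$ plus the outward normal derivative of $\ln N$, and $L$ is the length of the shortest closed curve in $\partial\Sigma$ along which $\vartheta_0$ has nonzero winding.

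Applied directly to the surface of the star, (21) is not sharp. For small $R$ it allows $\theta\sim R^{-d-1}$, whereas $\Theta\sim1/R$. We therefore attach an extension before applying it, following the strategy of [20,15].

By the rank condition, there are maps $\vartheta_1,\dots,\vartheta_{d-2}:\Sigma\to S^1$ whose classes are independent on $\partial\Sigma$. At least one of the classes $[d\phi_i]$ lies outside their span. We relabel it as $[d\phi_1]$ and take $\vartheta_0=\phi_1$. The degree condition then holds.

Suppose that $\theta(R)>\Theta(R)$. By continuity, we can choose $R_1>R$ and $s_1>0$ with

$$
a_{d+1}(s_1)<R_1,\qquad \Theta\big(a_{d+1}(s_1)\big)<\theta(R_1).
$$

Join the space-time *inside* $r=R_1$ to the part of the traceless core *outside* $s=s_1$, using a layer (15) contained in $r>R$. Since $[\theta]<0$, the shell (14) has strictly negative trace. For small $\epsilon$, the resulting smooth metric therefore has $T\le0$ everywhere.

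Beyond the layer, $a=\lambda\,a_{d+1}(s)$, where $\lambda=(1+O(\epsilon))R_1/a_{d+1}(s_1)>1$. Cut the manifold off at a large value of $s$. This has only added a collar to $\Sigma$, so the topological hypothesis still holds. The new boundary is a rectangular torus with $L=2\pi\lambda\,a_{d+1}(s)$ and $\theta=\Theta(a_{d+1}(s))$. Equations (10) and (17) give

$$
2L^{d+1}(\theta-d)=\lambda^{d+1}\Big(\frac{4\pi}{d+1}\Big)^{d+1}\,\frac{y^d\,\big(d+1-(d-1)y\big)}{1+y}.
\tag{22}
$$

The last factor tends to $1$ as $s\to\infty$. Since $\lambda>1$, this contradicts (21), and (18) is proved.

**The case of equality.** Suppose that a star of either class has $T\le0$ and $R=R_*$. Use Gaussian coordinates about the surface, with $x<0$ inside. The metric of the star and the continuation of (2) are smooth and agree for $x\ge0$. Their difference therefore vanishes to infinite order at $x=0$.

Using a cutoff in $x$, replace the metric by (2) on $x\ge-\eta$ and leave it unchanged on $x\le-2\eta$. This preserves the class of the star and changes $\mathcal R$ by $O(\eta^2)$. A constant rescaling by $1+O(\eta^2)$ restores $\mathcal R\ge-d(d+1)$ and preserves the form of (2).

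Applying (18) at $x=-\eta$ shows that the exterior has $\theta-\Theta\le O(\eta^2)$ there. But $\theta-\Theta$ vanishes at $x=0$ with a strictly negative derivative, so at $x=-\eta$ it is at least $c\eta$ for some $c>0$. This is a contradiction for small $\eta$.

We have shown that **every star of class A or B with $T\le0$ has $R>R_*$**, or equivalently $\theta(R)<\Theta(R)$. From (8) and (17),

$$
\theta(R)^2-d^2=\frac{d^2C^2}{4(1-C)},\qquad
\Theta^2-d^2=\frac{(1-y^2)\left[(d+1)^2-(d-1)^2y^2\right]}{4y^2},
$$

which gives (1). In four dimensions $y$ can be eliminated. With $X=R^2/l^2$, the bound is

$$
\frac{C^2}{1-C}<\frac49\left[\frac{(1+4X^2)^{3/2}}{X}-8X^2-3\right].
\tag{23}
$$

The limits of small and large mass are

$$
\frac{R_*}{r_h}-1\sim\frac{d\,r_h^2}{4l^2}\quad(r_h\ll l),\qquad
\Big(\frac{R_*}{l}\Big)^{d-1}\sim\frac d4\Big(\frac{d+1}2\Big)^{d+1}\Big(\frac{r_h}l\Big)^{2d}\quad(r_h\gg l).
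\tag{24}
$$

Thus light toroidal stars may lie very close to their horizon radius, while heavy ones must be much larger than it. For $d=3$ and $r_h\gg l$, we have $R_*\sim2\sqrt3\,r_h^3/l^2$.

## V. INTERIOR SOLUTION FOR UNCHARGED BLACK HOLES

We now construct stars for every $R>R_*$. Fix $k$ with $d+1\le k<2d$. First join the core (10) to the exterior by a thin shell at $a=r=R_k$, where $[\theta]=0$.

Apply (7) on both sides of the shell. The core has $p_r>0$ and the exterior has $p_r\le0$, so

$$
\alpha^2\ge\theta^2-d^2>w^2 .
$$

By (E2), $\alpha>w>0$. The condition $[\theta]=0$ gives $[H_2]=(w-\alpha)/d$, and (14) becomes

$$
\kappa\sigma=\frac{(d-1)\alpha+w}{d},\qquad
\kappa P_1=\frac{\alpha+(d-1)w}{d},\qquad
\kappa P_2=\frac{\alpha-w}{d}.
\tag{25}
$$

Both pressures are positive, and $\sigma=P_1+(d-2)P_2$. The shell thus has the stress tensor of a gas of massless particles. In particular $\sigma>P_i>0$, so it satisfies the WEC, the SEC and the DEC strictly.

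For $k=d+1$ this configuration attains equality in (18). In four dimensions it is a magnetic flux tube enclosed by a shell of radiation. For comparison, the photon shell of [9] is the case $k=d=3$, $y=v$, which requires $r_h=2v/3<2/3$. The shell (25) exists for every mass.

To obtain a smooth star, let $R>R_k$. Choose $R_1\in(R_k,R)$ so close to $R_k$ that $\sigma>P_i>0$ still holds for the junction at $a=r=R_1$. Since $R_k$ is the largest zero of $\theta-\Theta_k$, we now have $[\theta]<0$, and the trace of the shell is strictly negative.

Let $a_k(s_1)=R_1$. The same strict inequalities hold when the exterior at $r=R_1$ is joined to the core at any $s_0$ in a small interval $[s_1-\eta,s_1+\eta]$. For each such $s_0$, insert the layer (15), with one small $\epsilon$ for the whole interval and with the layer contained in $r<R$.

Integrate inward from the exterior. Inside the layer we recover the core with $N$, $a$ and $b$ multiplied by constants. The factors in $N$ and $b$ do not affect regularity. The factor in $a$ is

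$$
\lambda(s_0)=\frac{R_1}{a_k(s_0)}\,\big(1+O(\epsilon)\big).
\tag{26}
$$

It is continuous in $s_0$. For small $\epsilon$, it is greater than $1$ at $s_1-\eta$ and less than $1$ at $s_1+\eta$. Hence $\lambda(s_0)=1$ for some $s_0$, and for this value the axis has no conical singularity.

The result is a $C^\infty$ star of class A. It is given by (10) in the core, by a quadrature of (15) in the layer, and by (2) outside. By (16), it obeys the trace condition and each of the three energy conditions that the core obeys. Two choices of $k$ are of interest.

1. With $k=d+1$, **for every mass and every $R>R_*$ there is a smooth star with $T\le0$ that satisfies the WEC and the SEC. For $d=3$ it also satisfies the DEC.** This completes the proof of (1).
2. With $k=2d-2$, for every $d\ge3$, every mass and every $R>R_{2d-2}$, there is a smooth star with $T\le0$ that satisfies all three energy conditions.

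Finally, the trace condition cannot be replaced by the WEC and the SEC. Take the vacuum core $k=d$ and any junction radius $R_1>r_h$. Then $w>d(1-y)$ and $\alpha>d(1-v)$, so (14) gives

$$
\begin{gathered}
\kappa\sigma=(d-1)(y-v)+w>0,\qquad \kappa(\sigma+P_1)=\alpha+w>0,\qquad \kappa(\sigma+P_2)=\alpha>0,\\
\kappa\big((d-2)\sigma+P_1+(d-2)P_2\big)=(d-1)(v+\alpha-y)>0 .
\end{gathered}
\tag{27}
$$

The same smoothing now produces a star satisfying the WEC and the SEC for every $R>r_h$.

## VI. INTERIOR SOLUTION FOR CHARGED BLACK HOLES

We consider two charged exteriors of the form (2), with $f=r^2-F(r)/r^{d-2}$:

$$
\text{(i)}\quad F=\frac{2m}{d}+2^{d/2}Q^d\ln r\quad(d\ge3),\qquad\qquad
\text{(ii)}\quad F=\frac{2m}{3}-\frac{Q^2}{r}\quad(d=3).
\tag{28}
$$

The first is the solution used in [8], with Lagrangian proportional to $(-F_{\mu\nu}F^{\mu\nu})^{d/2}$. The second is the ordinary Einstein–Maxwell solution. We take $Q>0$ and assume that the largest zero $r_h$ of $f$ is positive and simple.

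With $F_r=dF/dr$, the field equations give

$$
\kappa\rho=-\kappa p_r=\frac{(d-1)F_r}{2r^{d-1}}>0,\qquad
\alpha=\frac{dF-rF_r}{2r^{d-1}\sqrt f}.
\tag{29}
$$

In case (i) the tangential pressure is $\rho/(d-1)$ and $T=-\rho$. In case (ii) it is $\rho$ and $T=0$. So (E1) holds.

The numerator of $\alpha$ equals $r^{d-2}(rf_r-2f)$, which is positive at $r_h$. By (28) it increases with $r$ and grows at most logarithmically. Also, $\theta$ diverges at a simple zero of $f$. This proves (E2) and (E3).

The proof of the bound and constructions 1 and 2 therefore apply without change. **A charged star of class A or B whose total stress tensor has $T\le0$ exists if and only if**

$$
\frac{f_r(R)}{2\sqrt{f(R)}}+(d-1)\frac{\sqrt{f(R)}}{R}<\Theta(R).
\tag{30}
$$

As before, this is equivalent to $R>R_*$, where $R_*$ is the unique radius at which equality holds. In both theories an electric field has non-positive trace, so for the bound it is enough that the matter has $T\le0$.

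It remains to identify the source of the electric field. The stress tensor of a radial field $E$ is proportional to $E^j$, with $j=d$ in case (i) and $j=2$ in case (ii). The term $\chi\tau^+$ in (16) is thus the stress tensor of the field $\chi^{1/j}E^+(x)$, where $E^+$ is the exterior field. This field is smooth, because every positive power of $\chi$ is smooth, and it vanishes in the core.

Gauss's law then defines a smooth static charge density supported in the layer. We regard the core as neutral anisotropic matter. The matter stress tensor is $(1-\chi)\tau^-+\tau^{\rm lay}$, and by Section III it satisfies the stated energy conditions on its own. Its equation of equilibrium, including the Lorentz force, follows from the Bianchi identity. We have thus obtained smooth charged interiors for every $R>R_*$.

## VII. CONCLUSION

We have found the exact range of radii for which a toroidal black hole exterior can be filled with a smooth static body of non-positive trace. It is given by (1) for uncharged exteriors and by (30) for charged ones. The result holds in all dimensions for symmetric interiors, and for $3\le d\le7$ without symmetry in class B. In four dimensions it covers every compact orientable interior, and it remains sharp when the weak, strong and dominant energy conditions are all imposed. Unlike the interiors of [8], our solutions are regular everywhere, because only one circle of the torus shrinks.

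Some questions remain. For $d\ge4$, if the DEC is imposed together with $T\le0$, we have shown only that the smallest radius lies between $R_*$ and $R_{2d-2}$. The matter in the layer is specified by its stress tensor rather than by a microscopic model, and we have not studied the stability of the solutions.
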